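\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\THB}{\operatorname{TH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Einstein Locality, Indefiniteness, and the Almost Quantum Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henson has argued that Einstein locality survives Bell's theorem if events may have indefinite truth values. His principle bans superluminal signalling, but it admits the strongest non-signalling correlations, and he asked what more is needed to limit them. Here the proposal is extended to any finite arrangement of measurements in spacetime. It is also given a probabilistic freedom of settings condition, which reduces to the usual one when all events are definite. The resulting principle admits every quantum correlation. Conversely, suppose that a theory obeys it, allows independent experiments to be combined, and reproduces, even noisily, the statistics of two Pauli measurements on separated qubits. Then all of its correlations are \textit{almost quantum}, and this bound is exact. In particular, a Bell correlation obeys local orthogonality jointly with every quantum Bell correlation if and only if it is almost quantum. The main step is to show that spacelike measurements on qubits can approach the Lov\'asz bound of any exclusivity graph.
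\end{abstract}

\section{Introduction}

Bell's theorem \cite{Bell} is normally taken to show that quantum correlations cannot be explained by causes confined to the past light-cone, so long as settings are chosen freely. Henson \cite{Henson} pointed to a further assumption, \textit{ontic definiteness}, according to which every event is either true or false. Dropping it, he formulated a three-valued version of the deterministic principle of Einstein locality, showed that it still bans superluminal signalling, and gave a model of the EPRB experiment that obeys it while violating Bell's inequalities.

The weakness of this result is that it allows too much. The same model accommodates the Popescu--Rohrlich box \cite{PR}, and so says nothing about why correlations have the strength they do. Henson closed by asking whether Einstein locality, helped by other principles, could supply the missing limits. A recent attempt to recover local causality by revising the notion of realism leaves the same question open \cite{Catani}.

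Meanwhile, much has been learned about such limits from operational principles. \textit{Local orthogonality} requires the probabilities of pairwise exclusive events in a Bell experiment to sum to at most one \cite{Fritz}. It is obeyed by the \textit{almost quantum} correlations, a set slightly larger than the quantum one \cite{NGHA,AFLS}. Whether it forces Tsirelson's bound when applied to many copies of an experiment is a long-standing question \cite{Sainz}. Yan \cite{Yan} saw that more can be obtained by placing the experiment beside a suitable quantum experiment. This idea was developed in \cite{ATC,Nawareg}, and Ac\'in, Fritz, Leverrier and Sainz showed that it yields exactly the almost quantum set \cite{AFLS}.

That argument, however, is not available to a causal principle. Its auxiliary experiment is a test of \textit{contextuality}, in which events count as exclusive because outcomes of different measurements on one system have been identified. Nothing in relativistic causality requires such identifications. Nor is it obvious that a Bell experiment could be used instead. The pentagonal Bell inequalities fall short of the contextual maximum \cite{Sadiq}, and the same is true for every odd cycle of length at least five \cite{Porto}.

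The main technical result of this article removes that obstacle. If a vertex of the exclusivity graph is represented by a set of runs of an experiment, rather than by one run, then spacelike measurements on qubits come arbitrarily close to the contextual maximum for \textit{every} graph. Using this, we determine exactly how strong correlations can be in an Einstein local theory with free settings that is closed under composition and includes the qubit correlations. The answer is the almost quantum set, for any number of parties, settings and outcomes, and any causal order. Tsirelson's bound is one special case.

A repair is needed along the way. Henson's probabilistic freedom of settings condition was only sketched in a footnote. We will see that, when applied to all past events, it brings back Bell's inequalities. The condition that replaces it is strong enough to give the result just described and weak enough to admit all of quantum mechanics.

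Section \ref{s:principle} sets out the causal principle and finds what it allows in a single experiment. Section \ref{s:strength} states the main result and reduces it to the existence of a certain qubit experiment, which is built in section \ref{s:qubits}. Objections and related work are taken up in section \ref{s:discussion}. The appendices treat the relation to Henson's conditions (appendix \ref{a:conditions}), the almost quantum set (appendix \ref{a:aq}) and two remaining steps of the construction (appendix \ref{a:details}).

\section{A causal principle with probabilities}
\label{s:principle}

\subsection{Experiments}

An experiment consists of finitely many \textit{stations}. These are small spacetime regions, in each of which a setting is chosen and a result is then recorded, both from finite sets. Two stations are either spacelike, or one lies wholly to the past of the other. We write $j\preceq k$ if $j$ is equal to $k$ or lies to its past. If all stations are mutually spacelike we have a \textit{Bell experiment}.

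Let $s$ be the list of all settings, $a$ the list of all results, and $s_{\preceq k}$ the list of settings at the stations $j\preceq k$. A \textit{run} is a pair $e=(a|s)$. A \textit{behaviour} $p$ gives a probability distribution $p(a|s)$ for each $s$. It is \textit{non-signalling} if, for every set $U$ of stations that is closed under taking predecessors, the distribution of the results in $U$ depends only on the settings in $U$. Two independent experiments performed at spacelike separation have the product behaviour $p\otimes p'$.

Two runs $(a|s)$ and $(a'|s')$ are \textit{exclusive} if there is a station $k$ with
\begin{equation}
s_{\preceq k}=s'_{\preceq k}\qquad\text{and}\qquad a_k\neq a'_k .
\end{equation}
For a Bell experiment this is local orthogonality in the sense of \cite{Fritz}. Runs of a product experiment are exclusive if and only if they are exclusive in at least one factor.

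\subsection{Einstein locality without ontic definiteness}
\label{s:el}

In \cite{Henson}, a three-valued truth valuation is derived from a non-empty set of histories. An event is true if it contains this set, false if it is disjoint from it, and indefinite otherwise. Settings and results are always definite. Einstein locality requires each result to share its truth value with some logical combination of settings and other events in its past.

Let $\cP$ consist of the points that are in the past of some station but not in the future of any setting. We assume that it contains a point to the past of all the stations. Let $\Lambda$ be the set of histories of $\cP$, so that \textit{past events} are subsets of $\Lambda$. A valuation then restricts to a non-empty set $X\subset\Lambda$. As is checked in appendix \ref{a:el}, Henson's principle amounts to the following.

\paragraph{Einstein local model:} A finite set $\Lambda$, a function $f_k(\lambda,s_{\preceq k})$ giving the result at each station $k$, and for each $s$ a probability distribution $m_s$ on the non-empty subsets of $\Lambda$. Whenever $m_s(X)>0$, every $f_k(\,\cdot\,,s_{\preceq k})$ must be constant on $X$.

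\paragraph{} Ontic definiteness is the case in which only singletons $X$ occur. In general, the probability that the past event $C$ is true when the settings are $s$ is
\begin{equation}
b_s(C)=\sum_{X\subset C}m_s(X),
\end{equation}
and the probability that it is false is $b_s(C^c)$.\footnote{Thus $b_s$ is a belief function in the sense of Dempster and Shafer \cite{Shafer}. Non-additive probabilities have been applied to Bell's theorem before \cite{Suppes,DS}.} Each run $e=(a|s)$ has the causal antecedent
\begin{equation}
C_e=\{\lambda\in\Lambda : f_k(\lambda,s_{\preceq k})=a_k \text{ for all } k\},
\end{equation}
and the behaviour of the model is $p(e)=b_s(C_e)$. Exclusive runs have disjoint antecedents.

\subsection{Freedom of settings}
\label{s:freedom}

The settings are allowed to affect whether a past event is definite. What should they not be allowed to affect? Henson suggested the probability that the event is true, given that it is definite. In our notation this says that
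\begin{equation}
\label{e:conditional}
b_s(C)\,b_t(C^c)=b_t(C)\,b_s(C^c)\qquad\text{for all } s,t .
\end{equation}
His EPRB model satisfies this for its four basic past events. But their logical combinations are past events too, and including them is fatal.

\paragraph{Proposition:} \textit{If an Einstein local model of a two-station Bell experiment satisfies (\ref{e:conditional}) for every past event $C$, its behaviour obeys all Bell inequalities.}

\paragraph{} The proof is in appendix \ref{a:conditional}. Condition (\ref{e:conditional}) treats the occasions on which $C$ is definite as a fair sample, and that is more than freedom need mean. Consider instead any question about the past, with mutually exclusive answers $C_1,\dots,C_r$. We ask only that there be one probability distribution $\mu$ on these answers, independent of the settings, such that $b_s(C_i)\le\mu_i$ for every $s$ and $i$. A choice of settings may leave the question unanswered, but it cannot raise the probability of an answer above its fixed share. Such a $\mu$ exists exactly when $\sum_i\max_s b_s(C_i)\le1$, and so we arrive at the following condition.

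\paragraph{Freedom of settings:} For all pairwise disjoint past events $C_1,\dots,C_r$ and all lists of settings $s^1,\dots,s^r$,
\begin{equation}
\label{e:free}
\sum_{i=1}^r b_{s^i}(C_i)\le 1 .
\end{equation}

\paragraph{} The case $r=2$ will be called \textit{pairwise freedom}. It already prevents a past event that is sometimes true from being certainly false under some choice of settings, which is the non-probabilistic requirement used in \cite{Henson}.

With ontic definiteness, (\ref{e:free}) is just Bell's assumption. In that case each $b_s$ is a probability measure, so $b_s(C)+b_t(C^c)\le1$ gives $b_s(C)\le b_t(C)$, and hence $b_s=b_t$ by symmetry. Conversely, a single probability measure satisfies (\ref{e:free}). The different values of $r$ come apart only when events can be indefinite.

\subsection{What a single experiment allows}

\paragraph{Theorem 1:} \textit{A behaviour $p$ has an Einstein local model with pairwise freedom if and only if it is non-signalling. It has an Einstein local model with freedom of settings if and only if
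\begin{equation}
\label{e:lo}
\sum_{e\in I}p(e)\le1
\end{equation}
for every set $I$ of pairwise exclusive runs.}

\paragraph{} Suppose first that a model is given. Applying (\ref{e:free}) to the antecedents of the runs in $I$ gives (\ref{e:lo}). Next, let $s$ and $t$ agree on a set $U$ closed under predecessors, and let $C$ be the set of $\lambda$ that produce the results $a_U$ there. Then $b_s(C)=p(a_U|s)$ and $b_t(C^c)=1-p(a_U|t)$. Pairwise freedom gives $p(a_U|s)\le p(a_U|t)$, and equality follows by symmetry.

For the converses, let $\Lambda$ be the set of all tables that list a result for each pair $(k,s_{\preceq k})$, and let $f_k$ look up the relevant entry. Every $C_e$ is then non-empty, and two of them are disjoint if and only if the runs are exclusive. Put $m_s(C_{(a|s)})=p(a|s)$. This is an Einstein local model of $p$.

The left side of (\ref{e:free}) is now the total probability of the runs $(a|s^i)$ with $C_{(a|s^i)}\subset C_i$. Their antecedents are pairwise disjoint, so the runs are distinct and pairwise exclusive. Thus (\ref{e:lo}) implies (\ref{e:free}).

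Finally, for $r=2$ let $U=\{k: s^1_{\preceq k}=s^2_{\preceq k}\}$, which is closed under predecessors. A run counted in the first term and a run counted in the second must have different results $a_U$. If $p$ is non-signalling, $a_U$ has the same distribution under $s^1$ and $s^2$, so the two terms sum to at most one. This completes the proof.

For Bell experiments, then, the principle of local orthogonality is exactly the observable content of Einstein locality and freedom of settings, once ontic definiteness is dropped.

\section{The strength of correlations}
\label{s:strength}

\subsection{Almost quantum behaviours}

Let $G$ be a simple graph with vertices $1,\dots,n$. Its \textit{theta body} $\THB(G)$ is the set of vectors $q$ of the form
\begin{equation}
\label{e:theta}
q_i=\ip{v_0}{v_i}^2 ,
\end{equation}
where $v_0,\dots,v_n$ are unit vectors in a real Euclidean space and $v_i\perp v_j$ whenever $i$ and $j$ are adjacent. These are the probabilities that a quantum state can give to projectors which are orthogonal along the edges of $G$ \cite{CSW}. We need one result of Gr\"otschel, Lov\'asz and Schrijver \cite{GLS}, in which $\bar G$ is the complementary graph.

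\paragraph{Duality of theta bodies:} A non-negative vector $p$ lies in $\THB(G)$ if and only if $\sum_ip_iq_i\le1$ for all $q\in\THB(\bar G)$.

\paragraph{} The \textit{exclusivity graph} of an experiment has the runs as vertices, with exclusive runs adjacent. A behaviour is \textit{almost quantum} if it lies in the theta body of this graph. For Bell experiments this agrees with the definition in \cite{NGHA}, as was shown in \cite{AFLS} and is recalled in appendix \ref{a:aq}.

\subsection{The main result}

A \textit{qubit behaviour} is the behaviour of a Bell experiment in which each station holds one qubit of some joint quantum state and measures either $\sigma_x$ or $\sigma_z$. Given such a behaviour $Q$, let $Q_\eta$ be the result of flipping each outcome independently with probability $\eta$.

For our purposes a theory is represented by the class $\cT$ of all behaviours that it allows, in all experiments. We consider three conditions on $\cT$.

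\paragraph{Causality:} Every behaviour in $\cT$ has an Einstein local model with freedom of settings.

\paragraph{Composition:} If $p$ and $p'$ are in $\cT$, so is $p\otimes p'$.

\paragraph{Adequacy:} There are constants $c>0$ and $0\le\eta<1/21$ such that, for every qubit behaviour $Q$, some behaviour $Q'\in\cT$ of the same experiment has $Q'(e)\ge c\,Q_\eta(e)$ for all runs $e$.

\paragraph{} Any theory that includes the qubit behaviours is adequate, with $c=1$ and $\eta=0$. But the condition also tolerates a few per cent of error at every station, together with any fixed positive overall visibility. No quantum correlation has to be reproduced exactly.

\paragraph{Theorem 2:} \textit{(i) The class of almost quantum behaviours satisfies causality, composition and adequacy, and it contains every quantum behaviour. (ii) Every class satisfying these three conditions contains only almost quantum behaviours.}

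\paragraph{} The three conditions therefore have a unique largest solution. In particular, two-station correlators in any such theory are quantum correlators, and the CHSH expression is at most $2\sqrt2$ (see appendix \ref{a:aq}). Part (ii) rests on the next theorem, where $Q(F)$ stands for $\sum_{f\in F}Q(f)$.

\paragraph{Theorem 3:} \textit{Let $G$ be a graph on $n$ vertices, $q\in\THB(G)$ and $\epsilon>0$. There are a qubit behaviour $Q$ and sets of runs $F_1,\dots,F_n$ such that}
\begin{enumerate}
\item[(a)] \textit{distinct runs in the same $F_i$ are exclusive;}
\item[(b)] \textit{if $i$ and $j$ are adjacent, every run in $F_i$ is exclusive with every run in $F_j$;}
\item[(c)] \textit{$Q(F_i)\ge q_i-\epsilon$ for all $i$.}
\end{enumerate}

\subsection{Deriving the main result}

We begin with part (i) of Theorem 2. Pairwise exclusive runs have orthonormal vectors in (\ref{e:theta}), so Bessel's inequality gives (\ref{e:lo}), and Theorem 1 gives causality. Taking tensor products of the vectors gives composition. Quantum behaviours are almost quantum in every causal order, as is shown in appendix \ref{a:aq}, and this also gives adequacy.

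For part (ii) we follow Yan's pairing argument \cite{Yan}, with Theorem 3 providing the second experiment. Suppose that $p\in\cT$ is not almost quantum, and let $G$ be its exclusivity graph. By duality there is a $q\in\THB(\bar G)$ with $\sum_ep(e)q_e>1$. Apply Theorem 3 to $\bar G$ and $q$, obtaining $Q$ and a set $F_e$ for each run $e$. Consider the following runs of the product experiment:
\begin{equation}
I=\{(e,f): f\in F_e\}.
\end{equation}
Any two distinct members $(e,f)$ and $(e',f')$ are exclusive. If $e=e'$, this follows from (a). If $e$ and $e'$ are exclusive, it is immediate. Otherwise they are adjacent in $\bar G$, and it follows from (b). For small enough $\epsilon$, property (c) gives
\begin{equation}
\label{e:kappa}
\kappa=(p\otimes Q)(I)=\sum_ep(e)\,Q(F_e)>1 .
\end{equation}
If $\cT$ contains $Q$, this already contradicts Theorem 1. It remains to allow for $c$ and $\eta$.

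Choose $m$ so that $c\kappa^m>1$. The set $I^m$ is pairwise exclusive, and has total probability $\kappa^m$ under $p^{\otimes m}\otimes Q^{\otimes m}$. Note that $Q^{\otimes m}$ is itself a qubit behaviour.

Now encode each of its qubits in Steane's seven-qubit code \cite{Steane}, concatenated $\ell$ times, and call the resulting qubit behaviour $\hat Q$. In this code the logical $\sigma_x$ or $\sigma_z$ is measured by measuring that same observable on all seven qubits and decoding, and the decoding corrects any one flipped outcome. One level thus reduces the error probability from $\eta$ to at most $21\eta^2$. With $\ell$ levels it is at most $(21\eta)^{2^\ell}/21$, which tends to zero.

Replace each member of $I^m$ by all the runs that agree with it on the copies of $p$, use its setting throughout each code block, and decode to its results. The new set $\hat I$ is pairwise exclusive. Two runs coming from the same member have the same settings, and two runs with different logical results under the same setting differ at some qubit of that block. The probability of $\hat I$ under $p^{\otimes m}\otimes\hat Q_\eta$ tends to $\kappa^m$ as $\ell$ grows, so it exceeds $1/c$ for some $\ell$.

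Adequacy now gives $Q'\in\cT$ with $Q'\ge c\,\hat Q_\eta$. By composition $p^{\otimes m}\otimes Q'$ is in $\cT$, and it violates (\ref{e:lo}) on $\hat I$. This contradicts causality, and so proves Theorem 2, given Theorem 3.

Part (i) and (\ref{e:kappa}) also give a statement that does not mention truth values at all.

\paragraph{Corollary 1:} \textit{A behaviour $p$ of a Bell experiment is almost quantum if and only if $p\otimes Q$ obeys local orthogonality for every qubit behaviour $Q$.}

\section{Reading and erasing}
\label{s:qubits}

We now prove Theorem 3. The difficulty is that a run in $F_i$ must contain results ruling out every neighbour of $i$, although the projectors belonging to those neighbours need not commute. The plan is to record a long sequence of observables of one system on separate qubits. Each record can be read or, as in the quantum eraser \cite{Scully}, erased. Erasing disturbs the system, but in a known way. As in Vaidman's scheme for non-local measurements \cite{Vaidman}, we keep track of the disturbance and wait until it happens to be the one we need.

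\subsection{A finite set of symmetries}

Waiting is sure to succeed if the disturbances lie in a finite group. Reflections in the vectors $v_i$ usually generate an infinite one, so we first change the vectors.

For a finite set $Y$, permutations of $Y$ act on $\mathbb{R}^Y$ as orthogonal matrices. An \textit{involution} will mean a permutation $\tau$ with $\tau^2=1$. We say that $w\in\mathbb{R}^Y$ is \textit{separated from} $u$ if some involution has
\begin{equation}
\tau w=-w,\qquad \tau u=u .
\end{equation}
No unit vector is separated from itself. Conjugating $\tau$ shows that, if $w$ is separated from $u$, then $\pi w$ is separated from $\pi u$ for any permutation $\pi$. Separated vectors are orthogonal, and the following lemma is an approximate converse.

\paragraph{Lemma:} \textit{Let $v_0,\dots,v_n$ be as in (\ref{e:theta}), and let $\delta>0$. There are a finite set $Y$ and unit vectors $u_0,\dots,u_n\in\mathbb{R}^Y$ such that $|\ip{u_0}{u_i}^2-q_i|\le\delta$ for $i=1,\dots,n$, and such that $u_i$ and $u_j$ are each separated from the other whenever $i$ and $j$ are adjacent.}

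\paragraph{} The proof is in appendix \ref{a:lemma}. We may assume that $G$ has no isolated vertex, since we can add a vertex adjacent to all others, with a vector in a new dimension. Let $\cO$ be the finite set of all vectors $\pi u_i$, for $1\le i\le n$ and permutations $\pi$. Every vector in $\cO$ is then negated by some involution.

\subsection{The state}

An involution $\tau$ is recorded on a new qubit by the isometry
\begin{equation}
\label{e:record}
V_\tau\phi=\frac{1+\tau}{2}\,\phi\otimes\ket0+\frac{1-\tau}{2}\,\phi\otimes\ket1
=\frac{1}{\sqrt2}\bigl(\phi\otimes\ket++\tau\phi\otimes\ket-\bigr),
\end{equation}
where $\phi\in\mathbb{C}^Y$. To \textit{read} the qubit is to measure $\sigma_z$. The results $\pm1$ then apply $(1\pm\tau)/2$ to the system. To \textit{erase} it is to measure $\sigma_x$. The results $+1$ and $-1$ then apply $1/\sqrt2$ and $\tau/\sqrt2$ respectively.

A \textit{schedule} consists of $R$ rounds. Round $r$ has a target $w_r\in\cO$ and a list of $L$ involutions, each of which negates $w_r$. Given a schedule, prepare the system in the state $u_0$, record all $RL$ involutions in order, discard the system, and send the qubits to spacelike stations. This defines the qubit behaviour $Q$.

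\subsection{The sets of runs}

The set $F_i$ is described by a procedure that goes through the qubits in order, choosing each setting from the earlier results. This is only a way of listing runs, and involves no communication between the stations. Procedure $i$ holds a vector $u$, initially $u_i$, and treats round $r$ as follows.

\begin{enumerate}
\item If $u=w_r$ when the round begins, the round is a \textit{hit}. Read all of its qubits. Accept if every result is $-1$, and reject otherwise.
\item If the round is not a hit, take its qubits in turn. Let $\tau$ be the involution recorded on the current one. If $\tau u=u$, read it, and reject if the result is $-1$. If $\tau u\neq u$, erase it, and replace $u$ by $\tau u$ if the result is $-1$.
\item At the end of a round that was not a hit, reject if no qubit was read in it although $w_r$ was separated from the vector held when it began.
\end{enumerate}
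The procedure stops as soon as it accepts or rejects, and it rejects if the rounds run out. Any remaining qubits are read, with arbitrary results. Let $F_i$ be the set of all runs that follow procedure $i$ and are accepted.

Property (a) is immediate. At the first qubit where two runs of one procedure differ, they have the same setting, so they must differ in the result.

For property (b), let $i$ and $j$ be adjacent, and suppose that $f\in F_i$ and $f'\in F_j$ are not exclusive. They then have the same result wherever they have the same setting. Each contains a hit. Let $r$ be the earliest round that is a hit for either, say for $f$. Write $u$ and $u'$ for the vectors held by the two procedures. We claim that at every stage up to the start of round $r$,
\begin{equation}
\label{e:invariant}
(u,u')=(\pi u_i,\pi u_j)\qquad\text{for some permutation }\pi .
\end{equation}
This holds initially. Consider a qubit recording $\tau$. If both procedures read it, neither vector changes. If both erase it, they see the same result, so $\tau$ is applied to both vectors or to neither. If one reads and the other erases, the reader's vector is fixed by $\tau$, so whatever is done to the eraser's vector may be regarded as done to both. This proves (\ref{e:invariant}).

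At the start of round $r$, therefore, $w_r=u$ is separated from $u'$. In particular $u'\neq w_r$, so the round is not a hit for $f'$. Since $f'$ is accepted, rules 2 and 3 show that it reads some qubit of this round with result $+1$. But $f$ reads every qubit of the round with result $-1$. The two runs are exclusive after all, and this contradiction proves (b).

Both properties hold exactly, for every schedule. Only (c) depends on the choice. The reason it can be met is that, had the system started in $u_i$, its state would always be the vector held by procedure $i$. Every reading would then give the required result, and a long random schedule would almost certainly lead to acceptance. The component of $u_0$ along $u_i$ is thus accepted. Appendix \ref{a:probability} gives the estimate and completes the proof.

\section{Discussion}
\label{s:discussion}

\subsection{Two objections}

It may seem circular to use quantum correlations in deriving limits on correlations. But adequacy says only that certain behaviours occur, and it forbids nothing. The class of all non-signalling behaviours satisfies adequacy and composition, and by Theorem 1 it has Einstein local models with pairwise freedom. It is the full condition (\ref{e:free}) that turns the existence of some correlations into a bound on all the others, whatever systems produce them.

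One may also object that $m_s$ depends on $s$, so that the settings are not free if truth values are themselves treated as ordinary variables. This is the ``meta-level'' objection discussed in \cite{Henson}, and nothing here settles it. Someone who takes that view can read (\ref{e:free}) as a restricted form of measurement dependence. Theorem 2 then says exactly how much correlation that form of dependence permits.

\subsection{Bell inequalities for every graph}

For non-negative weights $\omega_i$, let $\alpha(G,\omega)$ be the largest weight of an independent set of $G$. Let $\vartheta(G,\omega)$ be the weighted Lov\'asz number, which is the maximum of $\sum_i\omega_iq_i$ over $\THB(G)$. These are the classical and quantum bounds for contextuality \cite{CSW}.

\paragraph{Corollary 2:} \textit{For every weighted graph and every $\epsilon>0$ there is a Bell inequality $\sum_i\omega_i\,p(F_i)\le\alpha(G,\omega)$, with two settings and two results per station and with the $F_i$ satisfying (a) and (b), whose left side reaches $\vartheta(G,\omega)-\epsilon$ in quantum mechanics.}

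\paragraph{} Indeed, a deterministic local assignment agrees with at most one run in each $F_i$ by (a), and the $i$ for which it agrees with one form an independent set by (b). The quantum value comes from (c). There is no conflict with \cite{Sadiq,Porto}, where a vertex stands for a single conjunction of local outcomes rather than a union of many. Cabello's conversion of contextuality into non-locality \cite{Cabello21} also differs from this one. It passes through a state-independent set of projectors to obtain a bipartite violation, whereas here the given graph and both of its bounds are kept.

\subsection{Other routes to the quantum limits}

Henson and Sainz obtained the almost quantum set from macroscopic non-contextuality \cite{HS}, a requirement on the classical limit. No such limit is assumed here. Cabello has recently argued for the stronger conclusion that the quantum set itself is singled out, if all observables admit ideal measurements and every correlation consistent with this is realised \cite{Cabello26}. The present argument assumes nothing about repeatability or disturbance. The only exclusivity it uses is that which follows from the positions of the stations in spacetime.

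\section{Conclusion}

Without ontic definiteness, Einstein locality is compatible with every finite quantum experiment, including the GHZ experiment and experiments with timelike stations. It also does much more than ban signalling. With freedom of settings in the form (\ref{e:free}), it confines any composable theory that roughly reproduces the qubit correlations to the almost quantum set.

This answers Henson's question up to the gap between the almost quantum and the quantum correlations. That gap is real \cite{NGHA}, and part (i) of Theorem 2 shows that these conditions cannot close it. A further principle would be needed.

The adequacy condition might also be weakened. It concerns infinitely many experiments, and those constructed above use very many qubits. We have not shown that stabiliser states would suffice, which would bear on the toy models proposed in \cite{Henson}. Nor have we decided whether adequacy can be dropped altogether. For Bell experiments, that is the question of whether local orthogonality on many copies singles out the almost quantum set.

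\appendix

\section{Comparison with Henson's conditions}
\label{a:conditions}

\subsection{Einstein local models}
\label{a:el}

The three-valued condition of \cite{Henson}, in the version that allows for settings, is as follows. For a region $\cX$ with causal past $J^-(\cX)$, every event in $J^-(\cX)$ has an antecedent in the algebra generated by the events in $J^-(\cX)\backslash\cX$ and the settings in $J^-(\cX)$. An antecedent is an event with the same truth value in all allowed valuations. The earliest events of the model are exempt.

Apply this with $\cX$ equal to the past of station $k$ with $\cP$ removed. The event that the result at $k$ is $a_k$ then has an antecedent built from past events and $s_{\preceq k}$. Fixing these settings gives a past event $B(a_k,s_{\preceq k})$. There are finitely many of these events, so we may take $\Lambda$ finite by passing to the algebra that they generate. Define $f_k(\lambda,s_{\preceq k})$ to be the first $a_k$, in some fixed order, with $\lambda\in B(a_k,s_{\preceq k})$, and define it arbitrarily if there is none. In a valuation with settings $s$ and results $a$, the set $X$ lies inside $B(a_k,s_{\preceq k})$ and outside the sets for the other results. So $f_k=a_k$ throughout $X$. The probabilities of the valuations given $s$ define $m_s$, and we have a model as in section \ref{s:el}.

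Conversely, given such a model, take the histories to be the triples $(\lambda,s,a)$. Locate $\lambda$ at a point to the past of all stations, and locate $s_k$ and then $a_k$ within station $k$. Associate to each region the algebra generated by the variables located in it. Let the basic valuations be those derived from the sets $X\times\{s\}\times\{a\}$, where $m_s(X)>0$ and $a$ is the list of results on $X$. All these sets lie in the set $\Theta$ of histories satisfying $a_k=f_k(\lambda,s_{\preceq k})$ for every $k$.

Let $\cX$ be a region not containing $\lambda$, and $A$ an event in $J^-(\cX)$. Substituting $f_k$ for each $a_k$ in $A$ gives an event $B$ in the required algebra, with $A\cap\Theta=B\cap\Theta$. The two events therefore agree in every valuation derived from a subset of $\Theta$, as required.

\subsection{Conditioning on definiteness}
\label{a:conditional}

Here we prove the Proposition of section \ref{s:freedom}. Take settings $s=(x,y)$ and $t=(x,y')$, and let $D$ be the set of $\lambda$ giving some fixed result at the first station under $x$. Since $D$ is definite under both $s$ and $t$, (\ref{e:conditional}) gives $b_s(D)=b_t(D)$. Call $x$ \textit{uncertain} if this probability lies strictly between $0$ and $1$ for some result. Suppose that it does for $D$, and put $\rho=b_s(D^c)=b_t(D^c)>0$.

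For $C\subset D$, write $\beta=b_s(C)$ and $\gamma=b_s(D\backslash C)$, and use primes for the same quantities under $t$. Every set $X$ occurring under $s$ or $t$ lies in $D$ or in $D^c$. Applying (\ref{e:conditional}) to $C$ and to $C\cup D^c$ therefore gives
\begin{equation}
\beta(\gamma'+\rho)=\beta'(\gamma+\rho),\qquad(\beta+\rho)\gamma'=(\beta'+\rho)\gamma .
\end{equation}
Subtracting, we find $\beta+\gamma=\beta'+\gamma'$. Adding $\beta\beta'$ to the first equation gives $\beta(\beta'+\gamma'+\rho)=\beta'(\beta+\gamma+\rho)$, and so $\beta=\beta'$. The same argument applies to subsets of $D^c$. For any $C$ we have $b_s(C)=b_s(C\cap D)+b_s(C\cap D^c)$, and likewise for $t$. Hence $b_s=b_t$, and induction on the size of $X$ gives $m_s=m_t$.

The stations can be interchanged in this argument. All pairs of uncertain settings therefore share one distribution $m$. If both stations have an uncertain setting, each $X$ in the support of $m$ fixes the results for all uncertain settings. The other settings have fixed results, so $X$ serves as a local hidden variable. If one station has no uncertain setting, the behaviour is a product. In both cases it obeys all Bell inequalities.

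\section{Quantum and almost quantum behaviours}
\label{a:aq}

A quantum experiment consists of a collection of registers in an initial state, and an instrument at each station that depends on its setting. Each station acts on a fixed set of registers, and spacelike stations share none. By purification and dilation we may take the state to be a vector $\psi$, and the instrument at $k$ to be a unitary $U_k(s_k)$ that writes the result on a pointer register used by no other station. Let $E_k^{a_k}$ be the pointer projectors, and let $U(s)$ be the product of the unitaries in an order compatible with $\preceq$.

The unitaries at stations $j\preceq k$ can be applied first, and the others do not touch pointer $k$. The projector $U(s)^\dagger E_k^{a_k}U(s)$ thus depends only on $a_k$ and $s_{\preceq k}$. For fixed $s$ these projectors commute. Their product over $k$ is a projector $\Pi_e$ with $p(e)=\|\Pi_e\psi\|^2$, and $\Pi_e\Pi_{e'}=0$ for exclusive runs. Now use the real part of the inner product, and take $v_0=\psi$ and $v_e=\Pi_e\psi/\|\Pi_e\psi\|$. If $\Pi_e\psi=0$, give $v_e$ a new dimension of its own. This is a representation (\ref{e:theta}), so $p$ is almost quantum.

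For Bell experiments, the definition in \cite{NGHA} asks for a unit vector $\psi$ and projective measurements $\{E_k^{a_k|s_k}\}$ with the following property. The vector $\phi_{(a|s)}=\prod_kE_k^{a_k|s_k}\psi$ does not depend on the order of the factors, and $p(e)=\ip{\psi}{\phi_e}$.

Given these, moving the relevant factor to the left shows that exclusive runs have orthogonal $\phi_e$. Since $\sum_a\phi_{(a|s)}=\psi$, we get $p(e)=\|\phi_e\|^2$, and normalising as above gives (\ref{e:theta}).

Conversely, given (\ref{e:theta}), put $\psi=v_0$ and $\phi_e=\ip{v_0}{v_e}v_e$. Normalisation of $p$ gives $\sum_a\phi_{(a|s)}=\psi$. Let $E_k^{a_k|s_k}$ project onto the span of those $\phi_e$ with setting $s_k$ and result $a_k$ at $k$. For fixed $s_k$ these projectors are orthogonal, and we add any remaining subspace to one of them. Applying them in any order to $\sum_{a'}\phi_{(a'|s)}$ picks out $\phi_{(a|s)}$, as required.

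For two stations with results $\pm1$, the vectors $\sum_a aE_1^{a|x}\psi$ and $\sum_b bE_2^{b|y}\psi$ are unit vectors whose inner product is the correlator for settings $(x,y)$. By Tsirelson's theorem \cite{Tsirelson}, correlators of this form are exactly the quantum ones.

\section{More on the qubit experiment}
\label{a:details}

\subsection{Proof of the Lemma}
\label{a:lemma}

We use the standard device of representing vectors by Gaussian variables. Let $g$ be a standard Gaussian vector in the space of the $v_i$, and put $\xi_i=\ip{g}{v_i}$ for $0\le i\le n$. Then $\mathbb{E}\,\xi_i\xi_j=\ip{v_i}{v_j}$, and $\xi_i$ and $\xi_j$ are independent when $i$ and $j$ are adjacent.

Let $h$ round a real number towards zero onto a finite grid symmetric about zero, and put $z_i=h(\xi_i)$. As the grid is made wider and finer, $z_i\to\xi_i$ in mean square. We can therefore make every $\mathbb{E}\,z_iz_j$ as close as we wish to $\ip{v_i}{v_j}$. The vector $z=(z_0,\dots,z_n)$ takes finitely many values. Since $h$ is odd, independence gives
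\begin{equation}
\label{e:flip}
\Pr(z_i=x,\ z_j=y)=\Pr(z_i=-x,\ z_j=y)
\end{equation}
for all $x$ and $y$ and every ordered pair of adjacent vertices.

The distributions on this finite grid that satisfy (\ref{e:flip}) form a polytope defined by linear conditions with integer coefficients. Its vertices are rational, so its rational points are dense in it. Replace the distribution of $z$ by a nearby rational point. Clearing denominators, we may regard $z$ as a function on a finite set $Y$ with the uniform distribution. Let $u_i$ be the function $z_i$, scaled to be a unit vector of $\mathbb{R}^Y$. The inner products $\ip{u_i}{u_j}$ are then as close as we wish to $\ip{v_i}{v_j}$.

Let $i$ and $j$ be adjacent. For each $x>0$ and each $y$, (\ref{e:flip}) says that equally many points of $Y$ have $(z_i,z_j)=(x,y)$ and $(z_i,z_j)=(-x,y)$. Pair them off, and let $\tau$ exchange the members of each pair while fixing the points with $z_i=0$. Then $\tau u_i=-u_i$ and $\tau u_j=u_j$. The same holds with $i$ and $j$ interchanged, which proves the Lemma.

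\subsection{The probability of acceptance}
\label{a:probability}

Fix a schedule. For a run $f$, let $K_f$ be the ordered product of the operators that its results apply to the system, as listed after (\ref{e:record}). Then $Q(f)=\|K_fu_0\|^2$, and so
\begin{equation}
Q(F_i)=\ip{u_0}{M_iu_0},\qquad M_i=\sum_{f\in F_i}K_f^\dagger K_f .
\end{equation}
Each step of a procedure is a complete measurement, so the sum of $K_f^\dagger K_f$ over all its runs is the identity. Thus $0\le M_i\le1$.

The number $\zeta_i=1-\ip{u_i}{M_iu_i}$ is the probability that procedure $i$ rejects when the system starts in $u_i$. In that case, by induction, the normalised state of the system is the vector $u$ held by the procedure. An erasure has equally likely results, and changes the state and $u$ in the same way. A reading under rule 2 gives $+1$ with certainty and changes nothing. In a hit every reading gives $-1$, because each involution of the round negates $w_r=u$. Rejection can therefore occur only through the absence of a hit, or through rule 3.

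Now choose the schedule at random. Take the targets independently and uniformly from $\cO$. Given the targets, take each involution independently and uniformly from those that negate the target of its round. The vector held at the start of a round lies in $\cO$ and is independent of that round's target. The probability of passing through all rounds without a hit is thus at most $(1-1/|\cO|)^R$.

For rule 3, suppose that $w_r$ is separated from $u$ when round $r$ begins. This remains true throughout the round. Indeed, if $\tau w_r=-w_r$, then $-w_r$ is separated from $\tau u$, and hence so is $w_r$. At each step, then, at least one of the available involutions fixes the current $u$, and there are at most $|Y|!$ of them in all. The probability that no qubit of the round is read is at most $(1-1/|Y|!)^L$.

Averaging over schedules, we obtain
\begin{equation}
\mathbb{E}\sum_{i=1}^n\zeta_i\ \le\ n\Bigl(1-\frac1{|\cO|}\Bigr)^R+nR\Bigl(1-\frac1{|Y|!}\Bigr)^L .
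\end{equation}
Choosing first $R$ and then $L$ large makes this at most $\delta^2$. Some fixed schedule therefore has $\zeta_i\le\delta^2$ for every $i$, and we use that one.

Since $0\le M_i\le1$, we have $\|(1-M_i)u_i\|^2\le\zeta_i\le\delta^2$. The numbers $\ip{u_0}{M_iu_i}$ and $\ip{u_0}{u_i}$ thus differ by at most $\delta$, and both have modulus at most one. The Cauchy--Schwarz inequality for the positive form $M_i$, together with $\ip{u_i}{M_iu_i}\le1$, now gives
\begin{equation}
Q(F_i)\ \ge\ |\ip{u_0}{M_iu_i}|^2\ \ge\ \ip{u_0}{u_i}^2-2\delta\ \ge\ q_i-3\delta .
\end{equation}
Taking $\delta=\epsilon/3$ proves property (c), and with it Theorem 3.

\begin{thebibliography}{99}

\bibitem{Bell} J.~S.~Bell, ``On the Einstein Podolsky Rosen paradox'', Physics \textbf{1}, 195 (1964).

\bibitem{Henson} J.~Henson, ``Causality, Bell's theorem, and ontic definiteness'', arXiv:1102.2855.

\bibitem{PR} S.~Popescu and D.~Rohrlich, ``Quantum nonlocality as an axiom'', Found.\ Phys.\ \textbf{24}, 379 (1994).

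\bibitem{Catani} L.~Catani, N.~van der Schaaf and R.~S.~Barbosa, ``Bell's go theorem: regaining local causality with a new notion of realism'', arXiv:2610.16493.

\bibitem{Fritz} T.~Fritz, A.~B.~Sainz, R.~Augusiak, J.~B.~Brask, R.~Chaves, A.~Leverrier and A.~Ac\'in, ``Local orthogonality as a multipartite principle for quantum correlations'', Nat.\ Commun.\ \textbf{4}, 2263 (2013), arXiv:1210.3018.

\bibitem{NGHA} M.~Navascu\'es, Y.~Guryanova, M.~J.~Hoban and A.~Ac\'in, ``Almost quantum correlations'', Nat.\ Commun.\ \textbf{6}, 6288 (2015), arXiv:1403.4621.

\bibitem{AFLS} A.~Ac\'in, T.~Fritz, A.~Leverrier and A.~B.~Sainz, ``A combinatorial approach to nonlocality and contextuality'', Commun.\ Math.\ Phys.\ \textbf{334}, 533 (2015), arXiv:1212.4084.

\bibitem{Sainz} A.~B.~Sainz \textit{et al.}, ``Exploring the local orthogonality principle'', Phys.\ Rev.\ A \textbf{89}, 032117 (2014), arXiv:1311.6699.

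\bibitem{Yan} B.~Yan, ``Quantum correlations are tightly bound by the exclusivity principle'', Phys.\ Rev.\ Lett.\ \textbf{110}, 260406 (2013).

\bibitem{ATC} B.~Amaral, M.~Terra Cunha and A.~Cabello, ``Exclusivity principle forbids sets of correlations larger than the quantum set'', Phys.\ Rev.\ A \textbf{89}, 030101 (2014).

\bibitem{Nawareg} M.~Nawareg \textit{et al.}, ``Bounding quantum theory with the exclusivity principle in a two-city experiment'', arXiv:1311.3495.

\bibitem{Sadiq} M.~Sadiq, P.~Badziag, M.~Bourennane and A.~Cabello, ``Bell inequalities for the simplest exclusivity graph'', arXiv:1106.4754.

\bibitem{Porto} L.~E.~A.~Porto, R.~Rabelo, M.~Terra Cunha and A.~Cabello, ``The quantum maxima for the basic graphs of exclusivity are not reachable in Bell scenarios'', arXiv:2305.19247.

\bibitem{Shafer} G.~Shafer, \textit{A Mathematical Theory of Evidence} (Princeton University Press, 1976).

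\bibitem{Suppes} P.~Suppes and M.~Zanotti, ``Existence of hidden variables having only upper probabilities'', Found.\ Phys.\ \textbf{21}, 1479 (1991).

\bibitem{DS} ``A Dempster-Schafer approach to Bell's inequalities'', arXiv:1503.08681.

\bibitem{CSW} A.~Cabello, S.~Severini and A.~Winter, ``Graph-theoretic approach to quantum correlations'', Phys.\ Rev.\ Lett.\ \textbf{112}, 040401 (2014), arXiv:1401.7081.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, ``Relaxations of vertex packing'', J.\ Combin.\ Theory B \textbf{40}, 330 (1986).

\bibitem{Steane} A.~M.~Steane, ``Error correcting codes in quantum theory'', Phys.\ Rev.\ Lett.\ \textbf{77}, 793 (1996).

\bibitem{Scully} M.~O.~Scully and K.~Dr\"uhl, Phys.\ Rev.\ A \textbf{25}, 2208 (1982).

\bibitem{Vaidman} L.~Vaidman, ``Instantaneous measurement of nonlocal variables'', Phys.\ Rev.\ Lett.\ \textbf{90}, 010402 (2003).

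\bibitem{Cabello21} A.~Cabello, ``Converting contextuality into nonlocality'', Phys.\ Rev.\ Lett.\ \textbf{127}, 070401 (2021), arXiv:2011.13790.

\bibitem{HS} J.~Henson and A.~B.~Sainz, ``Macroscopic non-contextuality as a principle for almost quantum correlations'', Phys.\ Rev.\ A \textbf{91}, 042114 (2015), arXiv:1501.06052.

\bibitem{Cabello26} A.~Cabello, ``Plenitude of ideal correlations explains quantum theory'', arXiv:2611.21448.

\bibitem{Tsirelson} B.~S.~Cirel'son, ``Quantum generalizations of Bell's inequality'', Lett.\ Math.\ Phys.\ \textbf{4}, 93 (1980).

\end{thebibliography}

\end{document}
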